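\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\B}{\mathcal B}
\newcommand{\SG}{\Sigma_{\mathcal G}}
\newcommand{\be}{{\bar\eta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}

\title[Quantum graphs with sparse cycles]{Quantum graphs with sparse cycles --\\ binomial nodal statistics and universality}
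\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
This paper concerns the nodal surplus $\sigma$ of standard quantum graphs with rationally independent edge lengths. The universality conjecture predicts that $\sigma$ is asymptotically Gaussian, with variance of the order of the first Betti number $\beta$.

We first show that on every graph the Barra--Gaspard measure transforms by an explicit determinant when time is reversed on an arbitrary set of vertices.

We then consider graphs of bounded degree in which the branch points of the $2$-core are far apart. Their topology is otherwise arbitrary, and may be that of a lattice or of an expander. A large constant separation gives $\Var(\sigma)\asymp\beta$. If the separation grows, however slowly, then $\sigma$ approaches $\Bin(\beta,\frac12)$ in total variation.

Finally, we prove the conjecture, for all rationally independent lengths, for the giant component of the Erd\H os--R\'enyi graph throughout the barely supercritical regime.

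\section{Introduction}

\subsection*{Nodal count on quantum graphs}
Let $f_0,f_1,\dots$ be the Laplacian eigenfunctions of a compact metric graph with Neumann vertex conditions. A generic $f_n$ has $n+\sigma(n)$ zeros, and the \emph{nodal surplus} $\sigma(n)$ lies between $0$ and the first Betti number $\beta$. Alon, Band and Berkolaiko \cite{ABB1,A} proved that for rationally independent edge lengths each value of $\sigma(n)$ has a limiting frequency. This makes $\sigma$ a random variable, and it is symmetric around $\beta/2$.

\subsection*{The universality conjecture}
Gnutzmann, Smilansky and Weber \cite{GSW} predicted Gaussian nodal statistics for large, well connected graphs. The prediction was extended to all graphs in \cite{A,ABB2}.

\begin{conj}
Along any sequence of standard graphs with rationally independent lengths and $\beta\to\infty$,
\[
\frac{\sigma-\beta/2}{\sqrt{\Var(\sigma)}}\xrightarrow{\ \mathcal D\ }N(0,1)
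\qquad\text{and}\qquad \beta/C\le\Var(\sigma)\le C\beta .
\]
\end{conj}

The conjecture was proved in \cite{ABB1,A} for trees of cycles, where $\sigma\sim\Bin(\beta,\frac12)$, and in \cite{ABB2} for stowers and mandarins. See \cite{BG} for a recent survey, and \cite{AG,AMU} for positive and negative results on a discrete analog. Trees of cycles fall apart along bridges, and stowers and mandarins have at most two interior vertices. Neither argument applies to a large network of interlocking cycles, where a change in one edge changes the eigenfunction everywhere.

\subsection*{New results on the nodal statistics}
We treat such networks when their cycles are sparse. Remove the pendant trees of a graph and suppress the vertices of degree two. The result is the \emph{kernel}, which carries all the cycles. Suppose that the degrees are bounded, and that along each kernel edge there are at least $L$ vertices with pendant trees. Theorem~\ref{thm:main} gives
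\[
d_{TV}\bigl(\sigma,\Bin(\beta,\tfrac12)\bigr)+\Bigl|\frac{4\Var(\sigma)}{\beta}-1\Bigr|\le C\bigl(L^{-1/40}+\beta^{-1/2}\bigr),
\]
uniformly in the kernel and in the edge lengths. The main point is that \emph{no relation between $L$ and $\beta$ is required}. In particular, both conjectured variance bounds hold once $L$ exceeds a constant.

The hypotheses are needed only on average, so random graphs are covered too. Theorem~\ref{thm:ER} proves the full statement of the conjecture for the giant component of $G(n,\frac{1+\varepsilon}{n})$ whenever $\varepsilon\to0$ and $\varepsilon^3n\to\infty$.

The proof starts from Theorem~\ref{thm:flip}, which holds for every graph and extends the cut-flips of \cite{ABB1,A} from bridges to arbitrary cuts. We combine it with two ideas from statistical physics: random clusters, in the spirit of Fortuin--Kasteleyn and Edwards--Sokal \cite{ES}, and the fractional moment method of Aizenman and Molchanov \cite{AM,AW}.

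We do not settle the conjecture for all graphs. Our argument uses the localization caused by the pendant trees, and it does not cover, for example, regular graphs without leaves.

\subsection{The structure of the paper}
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:results} states the results. Section~\ref{sec:flips} introduces the flips. In Section~\ref{sec:clusters} we write the nodal surplus as a sum over clusters with independent signs, and in Section~\ref{sec:loc} we show that the clusters are small. The proofs are completed in Section~\ref{sec:proofs}. Three elementary averaging estimates are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic graph definitions and notations}
Throughout, $\Gamma=(\mathcal V,\mathcal E)$ is a finite connected graph with no vertices of degree two and with $\beta\ge2$. Loops and multiple edges are allowed. Repeated deletion of leaves produces the \emph{core}, and the deleted parts are the \emph{pendant trees}.

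The \emph{kernel} $K$ has as vertices the vertices of degree at least three in the core, and as edges the core paths between them. For an edge $b$ of $K$, let $L_b\ge0$ be the number of interior vertices of its path. Each of these vertices carries at least one pendant tree.

We denote half-edges by $\eta$, and the opposite half-edge by $\be$. For a real quadratic form, $n_-$ is the negative index and $\sig=n_+-n_-$.

\subsection{The secular manifold}\label{sec:BG}
For $\kappa\in(\mathbb R/2\pi\mathbb Z)^{\mathcal E}$, let $\Gamma_\kappa$ be the metric graph with lengths $\kappa_e\in(0,2\pi]$. A \emph{solution} is a real function with $g''=-g$ on the edges, which is continuous and whose outgoing derivatives sum to zero at each vertex. For a solution on a part of $\Gamma$, no condition is imposed at the far end of an edge leaving that part.

For a half-edge $\eta$ of $e$ at $v$ put
\[
g_\eta:=g(v)+i\,\partial_\eta g(v),\qquad\text{so that}\qquad g_\be=e^{i\kappa_e}\,\overline{g_\eta}.
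\]
Let $\SG$ be the set of $\kappa$ for which the solutions form a line $\mathbb Rf$, where $f$ has nonzero values at all vertices and nonzero derivatives at all interior vertices. Write $A_e=A_\eta=|f_\eta|$.

We use the following facts from \cite[Sections 4--6]{A}.
\begin{enumerate}
\item $\SG$ is an open part of the zero set of a trigonometric polynomial of degree at most one in each $\kappa_e$. On $\SG$ its gradient is a nonzero multiple of $(A_e^2)_e$.
\item The measure $\mu_e=\prod_{e'\ne e}d\kappa_{e'}/2\pi$ on $\SG$ has mass $1$ if $e$ is a loop, and mass $2$ otherwise.
\item For rationally independent lengths $(l_e)$, the law of $\sigma$ is the law of the nodal surplus of $f$, as an eigenfunction of $\Gamma_\kappa$, under the normalized Barra--Gaspard measure $\sum_el_e\mu_e$.
\end{enumerate}

We fix an edge $e_0$, the \emph{root edge}, and let $\PP$ be $\mu_{e_0}$ normalized to mass one. By (3), the law of $\sigma$ is a mixture over $e_0$ of its laws under $\PP$. Let $\bP$ be the law of independent uniform phases $\kappa_e$, $e\ne e_0$. By (1), at most two points of $\SG$ lie above each choice of these phases. Hence
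\begin{equation}\label{eq:dom}
\PP(\mathcal A)\le2\,\bP(\mathcal A)\quad\text{for every event $\mathcal A$ determined by }(\kappa_e)_{e\neq e_0}.
\end{equation}

\section{Binomial distributions and universality}\label{sec:results}

\begin{defn}\label{def:sparse}
Let $\Delta,L\ge1$. Give a kernel edge the weight $w_b=1$ if $L_b\ge L$, and $w_b=L$ otherwise. For a set $T$ of kernel edges put $w(T)=\prod_{b\in T}w_b$. We call $\Gamma$ \emph{$(\Delta,L)$-sparse} if
\begin{equation}\label{eq:sparse}
\sum_{T\text{ connected},\ |T|=n}w(T)\le\beta\Delta^n\quad\text{for all }n\ge1,
\qquad\text{and}\qquad
\sum_{v\in K}\deg_\Gamma v\le\Delta\beta .
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
For every $\Delta$ there are $L_0$ and $C$ such that the following holds. Let $\Gamma$ be $(\Delta,L)$-sparse with $L\ge L_0$ and with rationally independent edge lengths. Put $\theta=L^{-1/40}+\beta^{-1/2}$. Then,
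\begin{enumerate}
\item $2\sigma-\beta$ has the law of $\sum_ja_j\xi_j$. Here $(a_j)$ is a random finite sequence of integers, the $\xi_j$ are independent fair signs, independent of $(a_j)$, and
\[
\EE\sum_ja_j^4\le C\beta,\qquad
\EE\Bigl|\sum_ja_j^2-\beta\Bigr|+\EE\sum_{|a_j|\ge2}a_j^2\le C\theta\beta .
\]
\item $|\Var(\sigma)-\beta/4|\le C\theta\beta$.
\item $d_{TV}\bigl(\sigma,\Bin(\beta,\frac12)\bigr)\le C\theta$.
\end{enumerate}
\end{thm}

A kernel has fewer than $3\beta$ edges. If its degrees are at most $d$, each edge lies in at most $(6d)^n$ connected sets of $n$ edges. We therefore get:

\begin{cor}\label{cor:bounded}
Consider graphs of maximal degree at most $d$, with rationally independent lengths and $\beta\to\infty$. There is $L_1(d)$ such that $\min_bL_b\ge L_1(d)$ implies $\beta/5\le\Var(\sigma)\le\beta/3$ for large $\beta$. If $\min_bL_b\to\infty$, the conjecture holds, with $\Var(\sigma)\sim\beta/4$.
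\end{cor}

\begin{thm}\label{thm:ER}
Let $\Gamma_n$ be the largest component of $G(n,\frac{1+\varepsilon}n)$, where $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. Then $\beta\to\infty$ and
\[
\sup_{\vec l}\ \Bigl[d_{TV}\bigl(\sigma,\Bin(\beta,\tfrac12)\bigr)+\Bigl|\frac{4\Var(\sigma)}\beta-1\Bigr|\Bigr]\longrightarrow0
\]
in probability. The supremum is over all rationally independent lengths on $\Gamma_n$.
\end{thm}

Here vertices of degree two are suppressed, which affects neither the eigenfunctions nor rational independence.

\subsection{Outline of the proof}
\begin{enumerate}
\item The nodal surplus is the index of a quadratic form $R$ on the cycle space, and $\PP$ is $|\det R|$ times a measure that is invariant under all flips.
\item We cut the graph at weak links, except near resonances. A maximum principle shows that the determinant keeps its sign while the links are cut. This produces random clusters that can be flipped independently.
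\item Localization shows that the clusters are small, and that most cycles lie in clusters contributing exactly $\pm1$ to $2\sigma-\beta$.
\end{enumerate}

\section{Flips and the Barra--Gaspard measure}\label{sec:flips}

No sparsity is assumed in this section. Fix a vertex $v_0$. Let $\mathcal X$ be the set of pairs $(\kappa,f)$, where $f$ is a solution with $f(v_0)=1$, with nonzero values at all vertices and nonzero derivatives at all interior vertices.

\subsection{The resistance form}
For a half-edge $\eta$ of $e=uv$ at $v$, define the \emph{resistances}
\[
r_\eta:=\frac{\partial_\eta f(v)}{f(v)A_e^2},\qquad r_e:=r_\eta+r_\be=\frac{\sin\kappa_e}{f(u)f(v)} .
\]
The last equality is the imaginary part of $f_\eta f_\be=A_e^2e^{i\kappa_e}$.

Given a solution $g$, put $x_v=g(v)/f(v)$, and let $J_e=fg'-gf'$ be the Wronskian on $e$, oriented from $u$ to $v$. Then $r_eJ_e=x_v-x_u$, and the vertex conditions say that the current $J$ is conserved. Conversely, every such pair $(x,J)$ defines a solution.

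Let $R$ be the form $\sum_er_eJ_e^2$ on the cycle space, with determinant taken in an integral basis. Its null vectors are the conserved currents for which $rJ$ is a gradient. They correspond to solutions modulo $f$. Thus $\SG$ is identified with $\{\det R\ne0\}\subset\mathcal X$.

The next lemma is a metric version of the formula of \cite{CdV,BBG}.

\begin{lem}\label{lem:index}
$\PP$-almost surely, $\beta-2\sigma=\sig R$.
\end{lem}
\begin{proof}
The normal to $\SG$ has no zero entries, so almost surely $\sin\kappa_e\ne0$ for all $e$. The form $\int(g'^2-g^2)$ then splits over the functions vanishing on $\mathcal V$ and the continuous edgewise solutions. On the first space its index is $\#\{\kappa_e>\pi\}$. On the second it equals
\[
g^TMg=\sum_{e=uv}\frac{(g(u)^2+g(v)^2)\cos\kappa_e-2g(u)g(v)}{\sin\kappa_e}=\sum_{e=uv}\frac{(x_u-x_v)^2}{r_e},
\]
where the last step uses $Mf=0$. So $f=f_n$ with $n=\#\{\kappa_e>\pi\}+n_-(M)$.

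The function $f$ has $\mathbf 1_{\kappa_e>\pi}+\mathbf 1_{r_e<0}$ zeros on $e$. Therefore $\sigma=\#\{r_e<0\}-n_-(M)$. The cycle space and the space of currents $(x_v-x_u)/r_e$ are orthogonal complements for $\sum r_eJ_e^2$, and $R$ is nondegenerate. Hence $\#\{r_e<0\}=n_-(R)+n_-(M)$, and $\sigma=n_-(R)$.
\end{proof}

\subsection{Flips}
\begin{defn}
The \emph{flip} of a set $U\subset\mathcal V$ is the following involution of $\mathcal X$. Replace $f_\eta$ by $\overline{f_\eta}$ for all half-edges at vertices of $U$, and redefine the phases by $e^{i\kappa_e}=f_\eta f_\be/A_e^2$.
\end{defn}

The flip preserves all $f(v)$ and $A_e$. It negates $r_\eta$ at the vertices of $U$, and it negates $\kappa_e$ on the edges inside $U$.

\begin{thm}\label{thm:flip}
There is a measure $\lambda$ on $\mathcal X$, invariant under every flip, such that
\[
d\PP=|\det R|\,d\lambda .
\]
\end{thm}
\begin{proof}
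Take as variables the phases, the values $f(v)$ for $v\ne v_0$, and the derivatives $\partial_\eta f$. The set $\mathcal X$ is defined by the vertex equations $\sum_\eta\partial_\eta f(v)=0$ and the complex edge equations $f_\be-e^{i\kappa_e}\overline{f_\eta}=0$. Let $\lambda_0$ be the Leray measure of this system, that is, Lebesgue measure times the delta functions of the equations, restricted to the points of full rank. We compute it in two ways.

First eliminate the phases. In polar coordinates, each edge equation leaves the factor $2\delta(|f_\eta|^2-|f_\be|^2)$. A flip preserves Lebesgue measure and preserves each remaining equation up to sign. So $\lambda_0$ is flip invariant.

Next, at a point of $\SG$ with all $\sin\kappa_e\neq0$, eliminate the derivatives from the edge equations. The Jacobian is $\prod_e|\sin\kappa_e|$, and the vertex equations become $Mf=0$. Now eliminate $f$ and $\kappa_{e_0}$. Replace the equation at $v_0$ by the combination of all the equations with coefficients $f(v)$. The Jacobian is then seen to be
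\[
|\det M^{(v_0)}|\cdot|f^T(\partial_{\kappa_{e_0}}M)f|=|\det M^{(v_0)}|\,A_{e_0}^2,
\]
where $M^{(v_0)}$ is $M$ without the row and column of $v_0$. The matrix-tree theorem and its dual give
\[
\det M^{(v_0)}\prod_vf(v)^2=\sum_T\prod_{e\in T}r_e^{-1},\qquad \det R=\sum_T\prod_{e\notin T}r_e,
\]
with sums over spanning trees. Consequently
\[
\prod_{e\ne e_0}d\kappa_e=|\det R|\;A_{e_0}^2\prod_v|f(v)|^{\deg v-2}\,d\lambda_0 .
\]
The excluded points of $\SG$ are null for both sides, and $\det R=0$ outside $\SG$. All factors on the right other than $|\det R|$ are flip invariant.
\end{proof}

\begin{rem}
If $U$ is one side of a bridge, then $R$ is a direct sum and the flip negates one summand. It therefore preserves $\PP$. This is the cut-flip of \cite{ABB1,A}.
\end{rem}

\section{A cluster representation of the nodal surplus}\label{sec:clusters}

\subsection{Sites and chains}\label{sec:sites}
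A \emph{site} is a kernel vertex together with its pendant trees. A \emph{chain} is the path of a kernel edge, without its two end vertices, together with its pendant trees. If $e_0$ lies in a chain, we merge that chain and its end sites into a single site. In all cases $e_0$ now lies in a site $o$, the \emph{root}.

The sites and chains are the vertices and edges of a graph $K'$, in which all distances are measured. It is $K$ with at most one edge contracted, so the first bound in \eqref{eq:sparse} holds in $K'$ with $2\Delta^2$ in place of $\Delta$. The half-edges of $K'$ are called \emph{ports}. From now on $\be$ denotes the port at the other end of the chain of $\eta$.

For a solution $g$ on a site $v$ and a port $\eta$ of $v$, put
\[
u_\eta+in_\eta:=g_\eta\overline{f_\eta}/A_\eta,\qquad \|g\|_v:=\max_{\eta\in v}|g_\eta| .
\]
The outgoing Wronskian is $J=A_\eta n_\eta$, and $u_\eta/A_\eta=x+r_\eta J$, where $x$ is the value of $g/f$ at the vertex of $\eta$. For a chain $b$, let $\hat r_b$ be the sum of the resistances of the half-edges of its path at its interior vertices.

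We build a resistor network from $\Gamma$. Replace each chain by three edges in series, of resistances $r_\eta,\hat r_b,r_\be$. The potentials at the two new vertices are $x_\eta=u_\eta/A_\eta$ and $x_\be=u_\be/A_\be$. Also split $e_0$ into its two half-edges by a vertex $*$, and set $x_*=0$. Let $d$ be the incidence matrix without the column of $*$, and put
\[
\B=\begin{pmatrix}\diag(r)&-d\\-d^T&0\end{pmatrix},
\]
acting on currents and potentials. Splitting the currents into cycles and currents on a spanning tree shows that
\begin{equation}\label{eq:border}
|\det\B|=|\det R|,\qquad\sig\B=\sig R .
\end{equation}

At a port $\eta$ of a chain $b$, the site and the chain are coupled by exactly two entries of $\B$, at $(J_b,x_\eta)$ and $(x_\eta,J_b)$. Multiply them by $s_\eta$ and $s'_\eta$ respectively, and call the resulting matrix $\B_s$. A null vector of $\B_s$ consists of a solution $g$ on each site, and of numbers $J_b$ with
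\begin{equation}\label{eq:chain}
A_\eta n_\eta=s'_\eta J_b,\qquad A_\be n_\be=-s'_\be J_b,\qquad
s_\be\frac{u_\be}{A_\be}-s_\eta\frac{u_\eta}{A_\eta}=\hat r_bJ_b .
\end{equation}
On the root the solution is \emph{grounded}. This means that the edge $e_0$ is cut, and $g_j\overline{f_j}\in i\mathbb R$ on its two half-edges $j=1,2$.

When all multipliers equal $1$, \eqref{eq:chain} describes the solutions on the chain. Its transfer map is
\begin{equation}\label{eq:transfer}
\binom{u_\be}{n_\be}=T_b\binom{u_\eta}{n_\eta},\qquad
T_b=\begin{pmatrix}A_\be/A_\eta&\hat r_bA_\eta A_\be\\0&-A_\eta/A_\be\end{pmatrix}.
\end{equation}

\subsection{Frozen and loose ports}
Put $p=L^{-1/10}$. Throughout, $L$ is large in terms of $\Delta$.

\begin{defn}
Label the ports of a chain so that $A_\eta\ge A_\be$. The chain is
\begin{itemize}
\item \emph{free} if $|\hat r_b|A_\be^2\ge p^{-4}$. Both its ports are then called \emph{weak}.
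\item \emph{directed} if it is not free and $A_\be\le p^4A_\eta$. Then $\eta$ is called weak and $\be$ is its \emph{head}.
\item \emph{stiff} otherwise.
\end{itemize}
At a weak port put $\psi_\eta(g)=n_\eta$. At a head $\eta$ put $\psi_\eta(g)=u_\eta+\hat r_bA_\eta^2n_\eta$.
\end{defn}

Suppose that \eqref{eq:chain} holds, with multipliers in $[-1/p,1/p]$ at weak ports and equal to $1$ at the others. Then, at either port of a chain that is not stiff,
\begin{equation}\label{eq:defect}
|\psi_\eta(g)|\le2p^2\max(|g_\eta|,|g_\be|).
\end{equation}
Indeed, for a directed chain with head $\be$ we have
\[
\psi_\be=s_\eta(A_\be/A_\eta)u_\eta,\qquad \psi_\eta=-s'_\eta(A_\be/A_\eta)n_\be .
\]
For a free chain, solve the last equation of \eqref{eq:chain} for $J_b$ and substitute in the first two.

\begin{defn}
A site $v\ne o$ is \emph{good} if it meets no stiff chain and every solution on $v$ satisfies $\max_{\eta\in v}|\psi_\eta(g)|\ge p\|g\|_v$. Otherwise it is \emph{bad}.
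\end{defn}

Let $B(v,m)$ and $\bar B(v,m)$ be the sets of sites at distance $<m$ and $\le m$ from $v$. A \emph{solution on $B(v,m)$} is a solution on these sites and on all chains touching them, grounded if the ball contains $o$. Write $\|g\|_\partial$ for the largest $|g_\eta|$ at a port of these chains that lies outside the ball, or $0$ if there is none. The ball \emph{controls} one of its sites $v'$ if $\|g\|_{v'}\le\frac12\|g\|_\partial$ for all solutions on the ball.

\begin{defn}
For a bad site $v$, let $m_v$ be the least $m\in[1,\dist(v,o)]$ such that $B(v,m)$ controls $v$. If there is none, put $m_v=\dist(v,o)$ and call $v$ \emph{captured}. Let $m_o$ be the least $m\ge1$ such that $B(o,m)$ contains and controls $o$ and all captured sites, or $\infty$ if there is none.

A port is \emph{frozen} if it is not weak, or if its chain touches a ball $B(v,m_v)$ with $v$ bad or $v=o$. The other ports are \emph{loose}. Multipliers are \emph{admissible} if they equal $1$ at frozen ports and lie in $[-1/p,1/p]$ at loose ports.
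\end{defn}

\begin{lem}\label{lem:inv}
Let $U$ be a union of sites and chains that does not separate the site and the chain of any frozen port. The flip of $U$ preserves the set of frozen ports.
\end{lem}
\begin{proof}
The amplitudes and the numbers $|\hat r_b|$ are preserved, and hence so are the types of the chains.

A site is flipped if and only if the chains directed into it are. If it is flipped, its solutions transform by $(u_\eta,n_\eta)\mapsto(u_\eta,-n_\eta)$, and $\hat r_b$ changes sign on those chains. So $|\psi_\eta|$ is preserved, and hence so is goodness.

Each chosen closed ball, with the chains touching the open ball, is flipped entirely or not at all. The solutions on it, and on all smaller concentric balls, are therefore conjugated or unchanged. Thus the radii $m_v$, the set of captured sites, and finally $m_o$ are preserved.
\end{proof}

\begin{lem}\label{lem:max}
As $s$ ranges over the admissible multipliers, $\det\B_s$ either vanishes identically or does not vanish at all.
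\end{lem}
\begin{proof}
If $m_o=\infty$ there are no loose ports. Otherwise, take a null vector of $\B_s$ and let $G=\max_v\|g\|_v$. At a good site, \eqref{eq:defect} gives $\|g\|_v\le2pG$. Every other site is controlled by a ball on which all multipliers equal $1$, so $\|g\|_v\le G/2$. Hence $G=0$.

Every chain is free or has a frozen port, so \eqref{eq:chain} gives $J_b=0$ for all $b$. The vector is therefore a null vector for every choice of multipliers.
\end{proof}

\subsection{The clusters}
Let $\pi$ be the law under which the multipliers at loose ports are independent, equal to $1/p$ with probability $p$ and to $0$ otherwise. They have mean one, and $\det\B_s$ is affine in each of them. So $\det\B=\sum_s\pi(s)\det\B_s$. By Lemma~\ref{lem:max} all the terms have the same sign. Together with Theorem~\ref{thm:flip} and \eqref{eq:border}, this shows that
\begin{equation}\label{eq:joint}
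\pi(s)\,|\det\B_s|\,d\lambda
\end{equation}
is a probability measure with marginal $\PP$. We denote it by $\PP$ as well.

A loose port is \emph{open} if one of its two multipliers is nonzero. The \emph{clusters} are the components obtained by joining sites to chains at frozen ports and at open ports.

Let $\B_0$ be the matrix in which all multipliers at loose ports are zero. It is block diagonal with respect to the clusters. For a cluster $\mathcal C$, let $a_{\mathcal C}$ be the signature of its block, and let $\beta_{\mathcal C}$ be its number of currents minus its number of potentials. Thus $\beta_{\mathcal C}$ is the number of chains in $\mathcal C$ minus the number of sites, with $1$ or $2$ added for the cluster of the root. Also $\sum\beta_{\mathcal C}=\beta$.

\begin{prop}\label{prop:rep}
Under $\PP$,
\begin{enumerate}
\item $2\sigma-\beta$ has the law of $\sum_{\mathcal C}a_{\mathcal C}\xi_{\mathcal C}$, with independent fair signs $\xi_{\mathcal C}$.
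\item $|a_{\mathcal C}|\le\beta_{\mathcal C}$ and $a_{\mathcal C}\equiv\beta_{\mathcal C}\pmod 2$.
\item Given $\kappa$, any $k$ prescribed ports are all open with probability at most $(4p)^k$.
\end{enumerate}
\end{prop}
\begin{proof}
Decrease all multipliers at loose ports simultaneously from $1$ to $0$. The matrix stays symmetric and, by Lemma~\ref{lem:max}, invertible. With Lemma~\ref{lem:index} and \eqref{eq:border} this gives $\beta-2\sigma=\sum a_{\mathcal C}$.

Flip one cluster, keeping $s$ fixed. By Lemma~\ref{lem:inv} the clusters do not change. The flip negates the resistances in one diagonal block of $\B_s$. This amounts to negating that block and changing the signs of its potentials. So the flip preserves \eqref{eq:joint}. For the same reason it negates $a_{\mathcal C}$, and it leaves the other signatures unchanged. This proves (1).

Each block of $\B_0$ is an invertible symmetric matrix whose form vanishes on the subspace of potentials. This proves (2).

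Finally, view $|\det\B_s|$ as a function $D$ of one multiplier. It is affine and positive on $[-1/p,1/p]$, so $D(1/p)\le2D(0)$. Given everything else, this multiplier is therefore nonzero with probability at most $2p$. This proves (3).
\end{proof}

\section{Localization and the size of the clusters}\label{sec:loc}

From now on $\Gamma$ is $(\Delta,L)$-sparse, and constants depend only on $\Delta$. Call a site \emph{merging} if it contains the heads of at least two directed chains. The goal of this section is:

\begin{prop}\label{prop:small}
$\EE\sum_{\mathcal C}\beta_{\mathcal C}^4\le C\beta$. Moreover, the expected total number of bad sites, open ports and merging sites other than $o$ is at most $C\beta L^{-1/20}$.
\end{prop}

The clusters depend on $f$, which depends on all the phases. We will enclose the relevant events in events determined by the phases other than $\kappa_{e_0}$, and then use \eqref{eq:dom}.

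\subsection{An Anderson model}
Let $t_b=1/\|T_b\|\le1$, and write $t_\eta=t_b$ for the ports of $b$. The map $g_\eta\mapsto g_\be$ is real linear with determinant $-1$, and it depends only on the phases in the chain. Under $\bP$ its law is invariant under rotations on either side. By the singular value decomposition, there are angles $\alpha_\eta$ such that the chain equations read
\begin{equation}\label{eq:XY}
Y_\eta=t_bX_\be,\quad Y_\be=t_bX_\eta,\qquad\text{where}\quad X_\eta+iY_\eta:=e^{-i\alpha_\eta}g_\eta .
\end{equation}
Choosing the decomposition at random where it is not unique, we may take all the $\alpha_\eta$ uniform and independent, and independent of the $t_b$ and of the phases in the sites.

We cut $e_0$ and regard its half-edges $1,2$ as two extra ports of $o$, also with independent uniform angles. The boundary data of the solutions on a site $v$ form a Lagrangian subspace. Almost surely it is given by $X=N_vY$, with $N_v$ real, symmetric and invertible.

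On a pendant edge at a core vertex, in a tree not containing $e_0$, the ratio of the derivative to the value is a standard Cauchy variable, because the phase of that edge is uniform. Solving the vertex conditions at a site $v\ne o$ gives
\begin{equation}\label{eq:N}
N_v(\eta,\eta')=\delta_{\eta\eta'}\tan\alpha_\eta-\frac1{c_v\cos\alpha_\eta\cos\alpha_{\eta'}} .
\end{equation}
Here $c_v$ is the sum of these ratios and of the $\tan\alpha_\eta$. It is Cauchy with scale $\deg_\Gamma v$.

Let $H=\bigoplus_vN_v^{-1}-\mathcal T$, where $(\mathcal TX)_\eta=t_\eta X_\be$ at the ports of chains and $(\mathcal TX)_j=0$ at the extra ports. For a set $\Lambda$ of sites, let $G_\Lambda$ be the inverse of the restriction of $H$ to the ports of $\Lambda$. We omit $\Lambda$ when it is the set of all sites.

Let $S$ be the $2\times2$ scattering matrix of $\Gamma$ with $e_0$ cut into two leads. It is unitary and symmetric. The data $(g_1,g_2)$ of the solutions on the cut graph form the real plane
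\[
\mathcal L=\{Sg=\bar g\}=\Bigl\{X_i=\sum_{j=1,2}G(i,j)Y_j,\ i=1,2\Bigr\}.
\]
Put $\rho=|S_{11}|=|S_{22}|$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:avg}
There are absolute constants $C$ and $\gamma<1$ such that,
\begin{enumerate}
\item $\bE\,t_b\le\gamma^{L_b}$, and $\bP(\log t_b\in[x,x+1])\le CL_b^{-1/2}$ for all $x$.
\item If $\eta,\zeta$ are ports of sites $v,v'\in\Lambda$, then
\[
\bE\bigl[\,|G_\Lambda(\eta,\zeta)|^{1/2}\,\big|\,(t_b)\bigr]\le\sum_{P}C^{|P|+1}\prod_{b\in P}t_b^{1/2},
\]
where $P$ runs over the self-avoiding paths from $v$ to $v'$ in $\Lambda$.
\item $\bE\,\rho^{-1/4}\le C$. This holds for any graph in which an endpoint of $e_0$ has degree at least three.
\end{enumerate}
\end{lem}

For large $L$, part (1) gives
\begin{equation}\label{eq:q}
\bE\,t_b^{1/2}\le w_b/L\le1 .
\end{equation}

\subsection{The balls of the bad sites}
\begin{lem}\label{lem:ball}
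Let $v\ne o$ and $1\le m\le\dist(v,o)$. The event $\{v\text{ is bad},\ m_v=m\}$ is contained in an event $\mathcal A_{v,m}$, determined by the sites of $B(v,m)$ and the chains touching it, with
\begin{equation}\label{eq:witness}
\bP(\mathcal A_{v,m})\le\sum_T\delta^{|T|}w(T),\qquad\delta=Cp^{1/4}.
\end{equation}
Here $T$ runs over the connected sets of these chains that touch $v$ and have $|T|\ge m/2$. Moreover, the expected number of bad sites is at most $Cp^{1/2}\beta$.
\end{lem}
\begin{proof}
By \eqref{eq:transfer}, a chain that is not free and has $A_\eta\ge A_\be$ satisfies
\begin{equation}\label{eq:notfree}
t_b\ge\tfrac12p^4A_\be/A_\eta .
\end{equation}
In particular, stiff chains have $t_b\ge p^8/2$.

Suppose that $v$ is bad and meets no stiff chain. Write $\psi_\eta=c_1X_\eta+c_2Y_\eta$, so that $c_1^2+c_2^2\ge1$. Apply \eqref{eq:defect} to the solution on the chain with $X_\eta=1$ and $X_\be=0$. This gives $|c_1|\le2p^2$, and so $|c_2|\ge1/2$. A solution violating goodness therefore has $|Y_\eta|\le3p\|g\|_v$ at all ports of $v$. This forces $\sum_{\eta,\eta'}|N_v(\eta,\eta')|\ge1/(4p)$.

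Let $\mathcal A_{v,1}$ be the event that this inequality holds or that some chain at $v$ has $t_b\ge p^8/2$. It contains the event that $v$ is bad. Lemma~\ref{lem:avg}(2), applied to the site alone, gives $\bE|N_v(\eta,\eta')|^{1/2}\le C$. With \eqref{eq:q} and Markov's inequality,
\[
\bP(\mathcal A_{v,1})\le Cp^{1/2}\sum_Tw(T),
\]
where $T$ runs over the sets of one or two chains at $v$. This proves the case $m=1$. Summing over $v$ proves the last assertion.

Now let $B=B(v,k)$ with $o\notin B$. For a port $\eta$ of $B$ put $Z_\eta=\sum_\zeta|G_B(\eta,\zeta)|\,t_\zeta$, the sum being over the ports $\zeta$ of $B$ with $\bar\zeta$ outside $B$. For $\eta$ outside $B$ put $Z_\eta=1$. By \eqref{eq:XY}, every solution on $B$ has $|X_\eta|\le Z_\eta\|g\|_\partial$. So $B$ controls $v$ unless
\begin{equation}\label{eq:Z}
Z:=\sum_{\eta\in v}(Z_\eta+t_\eta Z_\be)>\tfrac12 .
\end{equation}
Bound $\bE Z^{1/2}$ term by term using Lemma~\ref{lem:avg}(2). Each resulting term is indexed by a chain at $v$ and a self-avoiding path leading out of $B$. Together they form a connected set $T$ with $|T|\ge k$, and each $T$ arises at most $C^{|T|}$ times. The term contains $t_b^{1/2}$ for at least one $b\in T$, and for all but at most one. By \eqref{eq:q} its expectation is at most $C^{|T|}L^{-|T|/2}w(T)$.

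For $m\ge2$, take $\mathcal A_{v,m}$ to be the event \eqref{eq:Z} with $k=m-1$.
\end{proof}

The \emph{marked balls} are the $\bar B(v,m_v)$ with $v$ bad, and the $\bar B(v,1)$ where $v$ has an open port. Join two sites if they lie in a common marked ball, and call the resulting classes \emph{islands}. For an island $Q$, let $|Q|$ be the number of ports of chains at its sites.

\begin{lem}\label{lem:island}
$\EE\sum_Q|Q|^8\le C\beta$.
\end{lem}
\begin{proof}
We count the $8$-tuples of ports lying in one island. By \eqref{eq:sparse}, the tuples at a single site number at most $C\beta$. Any other tuple lies in an island that is a union of marked balls.

Select disjoint balls $\bar B(v_i,k_i)$ from this island greedily, in decreasing order of radius. The balls $\bar B(v_i,3k_i)$ cover the island, and their intersection graph is connected. Keep only the balls of a minimal subtree of this graph that covers the eight ports. The subtree has degrees at most $8$. So the ports and the centers lie in a connected set $T_0$ of at most
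\[
24\sum k_i+32\sum k_i=56\sum k_i
\]
chains. We choose $T_0$ by a fixed rule from the ports, centers and radii.

The events $\mathcal A_{v_i,k_i}$ of disjoint closed balls are independent under $\bP$. Use \eqref{eq:dom}, \eqref{eq:witness} and Proposition~\ref{prop:rep}(3). The probability that the given balls are all marked, each in a specified one of the two ways, is at most
\[
2\prod_i\sum_{T_i}\delta^{|T_i|}w(T_i),
\]
where the $T_i$ are vertex disjoint and $|T_i|\ge k_i/2$.

The set $T=T_0\cup\bigcup_iT_i$ is connected, and $|T|\le113\sum|T_i|$. Given $T$, there are at most $C^{|T|}$ choices of the ports, centers, radii, ways of marking and sets $T_i$. Indeed, the centers are vertices of $T$, the radii sum to at most $2|T|$, and the $T_i$ are the components of a subset of $T$. The expected number of tuples is thus at most
\[
C\beta+2\sum_T\bigl(C\delta^{1/113}\bigr)^{|T|}w(T).
\]
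By \eqref{eq:sparse} this is $O(\beta)$ for large $L$.
\end{proof}

\subsection{The ball of the root}
\begin{lem}\label{lem:root}
$\EE\bigl(\#\bar B(o,m_o)\bigr)^8\le C\beta$.
\end{lem}
\begin{proof}
Put $\Theta=\beta^{1/12}$. Twelve self-avoiding paths of length $n$ from one site have a connected union with at most $12n$ chains. Each union arises from at most $2^{144n}$ tuples. So \eqref{eq:sparse} gives, for some $D=D(\Delta)\ge2$ and every starting site,
\[
\sum_{|P|=n}w(P)^{1/12}\le\Theta D^n .
\]
In particular $\#\bar B(v,n)\le C\Theta D^n$. In the same way, every site has at most $C\Theta$ ports. Since $w_b/L\le(w_b/L)^{1/12}$, Lemma~\ref{lem:avg}(2) gives, for every $\Lambda$, $\eta$ and $n\ge0$,
\begin{equation}\label{eq:decay}
\sum_{\zeta:\ \dist(\eta,\zeta)\ge n}\bE|G_\Lambda(\eta,\zeta)|^{1/2}\le C\Theta^2L^{-n/24}.
\end{equation}

Let $n\ge2$. By \eqref{eq:Z} and \eqref{eq:decay}, a site at distance $k\ge2$ from $o$ is captured with probability at most $C\Theta^3L^{-(k-2)/24}$. So the probability that some captured site lies outside $B(o,n)$ is at most $C\Theta^4D^nL^{-(n-2)/24}$.

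Let $g$ be a grounded solution on $B=B(o,2n)$. The vector $H(\mathbf 1_BX)$ equals $Y_j$ at the two extra ports. By \eqref{eq:XY}, its other entries are supported on the chains leaving $B$ and are bounded by $\|g\|_\partial$. Thus, at the ports of $\bar B(o,n)$,
\begin{equation}\label{eq:rootrep}
\Bigl|X_\eta-\sum_{j=1,2}G(\eta,j)Y_j\Bigr|\le Z_1\|g\|_\partial,
\qquad Z_1:=\sum_{\substack{\dist(\eta',o)\le n\\ \dist(\zeta,o)\ge2n-1}}|G(\eta',\zeta)| .
\end{equation}
In particular, $(g_1,g_2)$ lies within $2Z_1\|g\|_\partial$ of $\mathcal L$.

Normalize $A_{e_0}=1$. The grounding condition says $g_j=in_jf_j$ with $n_j$ real. The unitary matrix $\tilde S=\diag(f_j)\,S\diag(f_j)$ fixes $(1,1)$. So its other eigenvector is $(1,-1)$, with an eigenvalue $z$ satisfying $|1+z|=2\rho$. The map $g\mapsto\overline{Sg}$ is the orthogonal reflection in $\mathcal L$, and therefore
\[
\dist\bigl((g_1,g_2),\mathcal L\bigr)=\tfrac12\bigl|(\tilde S+1)(n_1,n_2)^T\bigr|\ge\rho\,|(g_1,g_2)| .
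\]
Hence $|Y_j|\le2Z_1\|g\|_\partial/\rho$. Put $Z_2=1+\sum_{j,\eta}|G(j,\eta)|$. By \eqref{eq:rootrep} and \eqref{eq:XY}, every $v\in B(o,n)$ has $\|g\|_v\le4Z_1Z_2\rho^{-1}\|g\|_\partial$. H\"older's inequality, \eqref{eq:decay} and Lemma~\ref{lem:avg}(3) give
\[
\bE\Bigl(\frac{Z_1Z_2}\rho\Bigr)^{1/8}\le\bigl(\bE Z_1^{1/2}\bigr)^{1/4}\bigl(\bE Z_2^{1/2}\bigr)^{1/4}\bigl(\bE\rho^{-1/4}\bigr)^{1/2}\le C\Theta^{3/2}D^nL^{-(n-1)/96}.
\]
Altogether, $\PP(m_o>2n)\le C\Theta^4D^nL^{-(n-2)/96}$. Summing against $(C\Theta D^{2n+2})^8$ gives $C\Theta^{12}=C\beta$ for large $L$.
\end{proof}

\subsection{Merging sites}
The waves that reach a site through different long chains usually have very different sizes. The next lemma makes this precise.

\begin{lem}\label{lem:merge}
Let $v\ne o$ have $\deg_\Gamma v\le L^{1/20}$, and assume $L_b\ge L$ for all chains at $v$. Then $\PP(v\text{ is merging})\le CL^{-1/4}$.
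\end{lem}
\begin{proof}
Remove $v$ and its chains, and impose $Y_\be=0$ at the exposed ports. This replaces each of these ports by a tail with uniform phase $\alpha_\be$. Let $G'$, $\mathcal L'$ and $\rho'$ refer to this graph. They are independent of the $t_\eta$, $\eta\in v$.

Put $\vartheta=\gamma^{L/2}$. By Lemma~\ref{lem:avg} and \eqref{eq:N}, the following hold outside an event of probability $CL^{-1/4}$:
\begin{itemize}
\item $t_\eta\le\vartheta$ for all $\eta\in v$, and $\rho'\ge1/L$;
\item the entries of $G'$ among the extra ports and the exposed ports are at most $L$ in modulus;
\item the entries of $N_v$ are at most $L$ in modulus, and its off-diagonal entries are at least $1/L$.
\end{itemize}

Normalize $\|f\|_v=1$, and let $X,Y$ be the coordinates of $f$. At the extra and exposed ports,
\[
X=\sum_{j=1,2}G'(\cdot,j)Y_j+O(L^2\vartheta).
\]
In particular, $(f_1,f_2)$ is within $O(L^2\vartheta)$ of $\mathcal L'$.

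On $\mathcal L'$ the form $|g_1|^2-|g_2|^2$ has eigenvalues $\pm\rho'$. To see this, write $\mathcal L'=U\mathbb R^2$ with $U$ unitary, so that $\rho'=|U_{11}^2+U_{12}^2|$. Since $|f_1|=|f_2|$, the point $(f_1,f_2)$ is within $O(L^3\vartheta)$ of one of the two null lines of this form. Using $Y_\eta=t_\eta X_\be$ we obtain
\[
Y_\eta=t_\eta h_\eta+O(L^4\vartheta),\qquad\eta\in v .
\]
Here $h$ is a multiple of one of two vectors that are independent of the $t_\eta$. For a chain with both ends at $v$ we take $h_\eta=0$.

By Lemma~\ref{lem:avg}(1), outside an event of probability $CL^{1/10}L^{-1/2}\log L$, any two nonzero numbers $|t_\eta h_\eta|$ differ by a factor of at least $L^5$, for both vectors. Then $|Y_\eta|\le2L^{-5}$ at all ports of $v$ but one, say $\eta_1$. Since $X=N_vY$ and $\|f\|_v=1$, we have $|Y_{\eta_1}|\ge L^{-2}$. For $\eta\ne\eta_1$ it follows that $|X_\eta|\ge L^{-3}/2$, and so $|Y_\eta|\le4L^{-2}A_\eta$.

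On the other hand, at a head $\eta$, \eqref{eq:notfree} and \eqref{eq:XY} give
\[
\tfrac12L^{-2/5}A_\eta\le t_\eta A_\be\le|Y_\eta|+\vartheta^2A_\eta .
\]
So only $\eta_1$ can be a head.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}
Consider a chain that is joined to its sites at both ports. It is stiff, or has an open port, or touches a chosen ball. In each case its two sites lie in a common marked ball or in $\bar B(o,m_o)$.

Hence a cluster other than the root cluster is a single chain, or has all its sites in one island. By Lemma~\ref{lem:island} these clusters contribute at most $C\beta$ to $\EE\sum\beta_{\mathcal C}^4$. The sites of the root cluster lie in islands meeting $\bar B(o,m_o)$, so for this cluster
\[
\beta_{\mathcal C}\le1+\#\bar B(o,m_o)\cdot\max_Q|Q| .
\]
Its fourth moment is at most $C\beta$, by the Cauchy--Schwarz inequality and Lemmas~\ref{lem:island} and~\ref{lem:root}.

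The expected numbers of bad sites and of open ports are at most $Cp^{1/2}\beta=C\beta L^{-1/20}$. By \eqref{eq:sparse}, all but $C\beta L^{-1/20}$ of the sites other than $o$ satisfy the assumptions of Lemma~\ref{lem:merge}. This bounds the number of merging sites. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Statement (1) is preserved under mixtures, so we may work under $\PP$. Take the $a_j$ to be the $a_{\mathcal C}$. The representation and the fourth moment bound are given by Propositions~\ref{prop:rep} and~\ref{prop:small}.

If $\beta_{\mathcal C}\le1$, then $a_{\mathcal C}^2=\beta_{\mathcal C}$ by Proposition~\ref{prop:rep}(2). Since $\sum\beta_{\mathcal C}=\beta$, both remaining quantities in (1) are at most $\sum_{\beta_{\mathcal C}\ge2}\beta_{\mathcal C}^2$.

Suppose that a cluster contains neither the root, nor a bad or merging site, nor an open port. Then it is a single free chain, or a site with at most one chain directed into it. In both cases $\beta_{\mathcal C}\le1$. So the expected number of clusters with $\beta_{\mathcal C}\ge2$ is at most $1+C\beta L^{-1/20}$. By the Cauchy--Schwarz inequality,
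\[
\EE\sum_{\beta_{\mathcal C}\ge2}\beta_{\mathcal C}^2\le(C\beta)^{1/2}\bigl(1+C\beta L^{-1/20}\bigr)^{1/2}\le C\theta\beta .
\]
This proves (1). With $W=\sum a_j^2$ we have $4\Var(\sigma)=\EE W$, which proves (2).

For (3), condition on $(a_j)$. Outside an event of probability $C\theta$, at least $3\beta/4$ of the $a_j$ equal $\pm1$. Let $S_k$ denote a sum of $k$ fair signs, and take $k=\lfloor\beta/2\rfloor$. Write
\[
\sum a_j\xi_j=S_k+V,\qquad S_\beta=S_k+V',
\]
with independent summands in each sum. The variables $V$ and $V'$ have the same parity, and $d_{TV}(S_k,S_k+2)\le C\beta^{-1/2}$. So the total variation distance between the two sums is at most $C\beta^{-1/2}d_W(V,V')$, where $d_W$ is the $L^1$ Wasserstein distance.

The $L^1$ Berry--Esseen inequality \cite{CGS} states that a sum of independent centered variables $U_j$, of total variance $s^2$, is within $C\sum\EE|U_j|^3/s^2$ of $N(0,s^2)$ in $d_W$. Hence
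\[
d_W(V,V')\le C+C\beta^{-1}\sum|a_j|^3+C\beta^{-1/2}|W-\beta| .
\]
Taking expectations proves (3). \qed

\subsection{Proof of Theorem~\ref{thm:ER}}
We use the model of Ding, Kim, Lubetzky and Peres \cite[Theorem 2]{DKLP}. Let $\mu<1$ solve $\mu e^{-\mu}=(1+\varepsilon)e^{-(1+\varepsilon)}$, and draw $\Lambda\sim N(1+\varepsilon-\mu,\frac1{\varepsilon n})$.
\begin{enumerate}
\item Draw $n$ independent Poisson$(\Lambda)$ degrees $d_v$, keep those that are at least $3$, and condition on their sum being even. Form the kernel by a random pairing of the half-edges.
\item Replace its edges by paths of independent geometric lengths with parameter $1-\mu$.
\item Attach an independent Poisson$(\mu)$ Galton--Watson tree to each vertex.
\end{enumerate}
Their theorem states that a set of graphs whose probability tends to zero in this model also has probability tending to zero for $\Gamma_n$. So we may work in the model.

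We have $1-\mu\sim\varepsilon$, and $\Lambda\sim2\varepsilon$ in probability. With high probability the kernel has order $\varepsilon^3n$ vertices and edges, and so $\beta\asymp\varepsilon^3n$. Fix $\delta>0$. By Markov's inequality there is $M$ such that, with probability at least $1-\delta$ for large $n$,
\[
Z:=\sum_{v\in K}d_v3^{d_v}\le M\beta,\qquad\sum_{v\in K}\deg_\Gamma v\le M\beta .
\]

Put $L=\varepsilon^{-1/2}$. Each vertex of a path receives a nontrivial tree with probability $1-e^{-\mu}\ge\frac12$. So, given the kernel, the $L_b$ are independent and geometric, and $\mathrm{Prob}(L_b<L)\le C\varepsilon L$. The weights $w_b$ thus have mean at most $1+C\varepsilon L^2\le C$.

Encode a connected subgraph of the kernel by a breadth-first search. Record each visited vertex and the half-edge by which it was entered. For each of its half-edges, record whether it leads to a child, is used otherwise, or is unused. There are at most $Z^{j+1}$ codes whose search tree has $j$ edges.

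If the kernel has $k\ge\beta$ edges, then $j$ prescribed pairs are matched with probability at most $\prod_{i<j}(k-i)^{-1}\le(3/\beta)^j$. Given degrees with $Z\le M\beta$, the expected value of $\sum_{|T|=m}w(T)$ is therefore at most
\[
C^m\sum_{j\le m}Z(3Z/\beta)^j\le2M\beta(3CM)^m .
\]
By Markov's inequality and a union bound over $m$, there is $\Delta=\Delta(\delta)$ such that the graph is $(\Delta,L)$-sparse with probability at least $1-2\delta$. Since $L\to\infty$, $\beta\to\infty$ and $\delta$ is arbitrary, Theorem~\ref{thm:main} completes the proof. \qed

\section{Summary}
The binomial law for trees of cycles comes from symmetries that flip the graph across bridges. Theorem~\ref{thm:flip} shows that a flip across any cut is a symmetry up to a ratio of determinants. For sparse graphs we turned these flips into exact, independent symmetries of small random clusters. This gave linear variance at a fixed separation of the branch points, and the binomial and Gaussian limits when the separation grows, including for the emerging Erd\H os--R\'enyi giant.

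Two limitations remain. For fixed $L$ we show that $\frac1\beta\sum a_j^2$ is close to $1$, but not that it concentrates. So the Gaussian approximation is proved only up to the error $CL^{-1/40}$. Also, the clusters are small because of localization, so graphs with delocalized eigenfunctions need a different argument.

\appendix
\section{Averaging over phases}\label{app}
We prove the three parts of Lemma~\ref{lem:avg}.

\begin{proof}[Proof of (1)]
Send a solution of amplitude one into the chain. Each edge rotates the vector $(g,g')$ by an independent uniform angle. Each interior vertex applies a shear $N=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$, where $c$ is Cauchy with scale at least one. The final amplitude is thus a product of $L_b$ independent factors $\nu_i$, with
\[
\nu_i^2=\|N\|^2\cos^2\phi+\|N\|^{-2}\sin^2\phi,\qquad\phi\text{ uniform}.
\]
In particular $\bE\nu_i^{-2}=1$.

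With probability at least $\frac12$ we have $|c|\ge1$, and then $\|N\|^4\ge6$. So there is an absolute $c_0>0$ such that $\log\nu_i$ lies in any given interval of length $c_0$ with probability at most $1-c_0$. It follows that $2-2\bE\nu_i^{-1}=\bE(\nu_i^{-1}-1)^2$ is bounded below. Since $t_b\le\prod\nu_i^{-1}$, the first claim follows.

By the Kolmogorov--Rogozin inequality \cite{R}, $\sum\log\nu_i$ lies in any given interval of length $2$ with probability at most $CL_b^{-1/2}$. Given $t_b$, this sum lies in $[-\log t_b-1,-\log t_b]$ with probability at least $\frac12$, because the first rotation is uniform. The second claim follows.
\end{proof}

\begin{proof}[Proof of (2)]
The block of $G_\Lambda$ at the site $v$ is $(N_v^{-1}-\Xi)^{-1}$, where $\Xi$ is real symmetric and does not depend on the angles at $v$. Add a common angle $\phi$ to these angles. The eigenvectors of $N_v^{-1}$ stay fixed, and its eigenvalues become $\tan(\phi_j-\phi)$. As functions of $z=e^{-2i\phi}$, they have positive imaginary part in the unit disc and equal $i$ at $z=0$.

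For a real unit vector $y$, the function $h(z)=y^T(N_v^{-1}-\Xi)^{-1}y$ therefore maps the disc to a half-plane, and $|h(0)|\le1$. Applying the mean value property to a suitable square root of $h$ gives $\frac1{2\pi}\int|h|^{1/2}\le\sqrt2$ on the circle. By polarization, the average over $\phi$ of $|G_\Lambda(\eta,\eta')|^{1/2}$ is at most $C$ for $\eta,\eta'\in v$. The same holds for $N_v$, which is the case $\Xi=0$.

For $\zeta\notin v$, the resolvent identity gives
\[
G_\Lambda(\eta,\zeta)=\sum_{\eta'\in v,\ \bar\eta'\in\Lambda\setminus v}G_\Lambda(\eta,\eta')\,t_{\eta'}\,G_{\Lambda\setminus v}(\bar\eta',\zeta).
\]
The last factor does not depend on $\phi$. Take square roots, average over $\phi$, and iterate.
\end{proof}

\begin{proof}[Proof of (3)]
Let lead $1$ be at a vertex of degree at least three, and choose two other half-edges there. Apart from lead $2$, they belong to at most two edges. Fix all the other phases, and let $z$ denote the variables $e^{i\kappa_e}$ of these edges.

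Cutting these edges and gluing them back expresses $S_{11}$ as a ratio $P(z)/Q(z)$ of polynomials of degree at most two in each variable. Here $Q=\det(1-\diag(z)V)$, where $V$ is a contraction of size at most four. So $Q(0)=1$ and $|Q|\le16$.

At $z=0$ the two chosen half-edges are outgoing leads. Each carries the flux $|1+S_{11}|^2$, and the incoming flux is one. Hence $|P(0)|\ge1-2^{-1/2}$.

A polynomial of degree at most two in one variable, with $P(0)\ne0$, equals $P(0)(1-az)(1-bz)$. The mean of $|1-az|^{-1/2}$ on the unit circle is bounded uniformly in $a$. So the mean of $|P|^{-1/4}$ is at most $C|P(0)|^{-1/4}$. Apply this in each variable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993), 245--278.
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators}, Grad. Stud. Math. 168, AMS, 2015.
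\bibitem{A} L. Alon, \emph{Quantum graphs -- Generic eigenfunctions and their nodal count and Neumann count statistics}, Ph.D. thesis, Technion, 2020, arXiv:2010.03004.
\bibitem{ABB1} L. Alon, R. Band and G. Berkolaiko, \emph{Nodal statistics on quantum graphs}, Comm. Math. Phys. 362 (2018), 909--948.
\bibitem{ABB2} L. Alon, R. Band and G. Berkolaiko, \emph{Universality of nodal count distribution in large metric graphs}, arXiv:2106.06096.
\bibitem{AG} L. Alon and M. Goresky, \emph{Nodal count for a random signing of a graph with disjoint cycles}, arXiv:2403.01033.
\bibitem{AMU} L. Alon, D. Mikulincer and J. Urschel, \emph{Nodal count for orthogonally invariant ensembles}, arXiv:2511.02784.
\bibitem{BBG} G. Berkolaiko, J. C. Bronski and M. Goresky, \emph{Cycle intersection form and oscillation of graph eigenfunctions}, arXiv:2507.22200.
\bibitem{BG} G. Berkolaiko and S. Gnutzmann, \emph{Quantum graph models of quantum chaos: an introduction and some recent applications}, arXiv:2604.12690.
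\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Magnetic interpretation of the nodal defect on graphs}, Anal. PDE 6 (2013), 1235--1242.
\bibitem{DKLP} J. Ding, J. H. Kim, E. Lubetzky and Y. Peres, \emph{Anatomy of a young giant component in the random graph}, Random Structures Algorithms 39 (2011), 139--178.
\bibitem{ES} R. G. Edwards and A. D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D 38 (1988), 2009--2012.
\bibitem{GSW} S. Gnutzmann, U. Smilansky and J. Weber, \emph{Nodal counting on quantum graphs}, Waves Random Media 14 (2004), S61--S73.
\bibitem{R} B. A. Rogozin, \emph{An estimate for concentration functions}, Theory Probab. Appl. 6 (1961), 94--97.
\end{thebibliography}

\end{document}
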